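\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gH}{\mathfrak H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rang}{Rang}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title{Universal graphs omitting a complete bipartite graph, without GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
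Shelah determined, under GCH, when there is a universal $K_{\kappa,\theta}$-free graph of cardinality $\lambda$. We study the problem for $\lambda=\lambda^\kappa$ and show that his criterion is not a theorem of ZFC. Let $\mu=\mu^\kappa$. A weakly universal $K_{\kappa,\mu^+}$-free graph always exists in $\mu^+$. We prove that its existence in $\mu^{++}$ is independent, and that there is none in any regular $\lambda=\lambda^\kappa>\mu^{++}$. If $\lambda=\lambda^\kappa$ is regular and above $\beth_\omega(\kappa)$, or if SCH holds, no other triple of cardinals admits a strongly universal graph. The same holds for weakly universal graphs when $\theta>2^\kappa$ or $\lambda>(2^\kappa)^+$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction

\medskip\noindent \S1\quad Selectors and the black box
\begin{itemize}
\item[] [An embedding is guessed exactly on $\kappa$ nodes and approximately on a larger set. We also dispose of some easy cases.]
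\end{itemize}
\noindent \S2\quad No we-universal
\begin{itemize}
\item[] [The negative results for successor $\theta$.]
\end{itemize}
\noindent \S3\quad A universal in $\mu^+$
\begin{itemize}
\item[] [The known positive case, in the form needed for the forcing.]
\end{itemize}
\noindent \S4\quad A universal in $\mu^{++}$
\begin{itemize}
\item[] [We force a ste-universal member of $\gH_{\mu^{++},\mu^+,\kappa}$.]
\end{itemize}
\noindent \S5\quad The characterization
\begin{itemize}
\item[] [We sum up and list the cases left open.]
\end{itemize}

\section{Introduction}

For infinite cardinals $\lambda\ge\theta\ge\kappa$, let $\gH_{\lambda,\theta,\kappa}$ be the class of graphs with $\lambda$ nodes which have no subgraph isomorphic to the complete bipartite graph $K_{\kappa,\theta}$. A member of the class is \emph{we-universal} if every member is isomorphic to a subgraph of it, and \emph{ste-universal} if every member is isomorphic to an induced subgraph of it.

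Shelah \cite{Sh706} decided under GCH when such graphs exist. For regular $\lambda$ his answer is: exactly when $\lambda=\theta=\mu^+$ and $\mu=\mu^\kappa$. We ask what remains of this when GCH is replaced by $\lambda=\lambda^\kappa$. One more case appears, and ZFC does not decide it.

\begin{theorem}\label{A}
Assume $\lambda=\lambda^\kappa\ge\theta\ge\kappa\ge\aleph_0$.

\noindent 1) If $\lambda$ is regular and $\lambda>\theta^++\theta^\kappa$, then $\gH_{\lambda,\theta,\kappa}$ has no we-universal member.

\noindent 2) If $\lambda$ is $\kappa$-tame and $\gH_{\lambda,\theta,\kappa}$ has a ste-universal member, then
\begin{itemize}
\item[$\circledast$] for some $\mu=\mu^\kappa$ we have $\theta=\mu^+$ and $\lambda\in\{\mu^+,\mu^{++}\}$.
\end{itemize}
3) Part (2) holds also for we-universal members, provided that $\theta>2^\kappa$ or $\lambda>(2^\kappa)^+$. For $\kappa=\aleph_0$ it is enough that $\theta\ne2^{\aleph_0}$.
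\end{theorem}

Tameness (Definition \ref{tame}) only excludes certain failures of the singular cardinal hypothesis SCH. In ZFC, every regular $\lambda>\beth_\omega(\kappa)$ is $\kappa$-tame. Under SCH every $\lambda$ is. The next theorem shows that $\circledast$ cannot be improved.

\begin{theorem}\label{B}
Assume $\kappa\ge\aleph_0$ and $\mu=\mu^\kappa$ is infinite.

\noindent 1) $\gH_{\mu^+,\mu^+,\kappa}$ has a we-universal member, and a ste-universal one if $2^{<\mu}=\mu$.

\noindent 2) If the club filter on $\mu^+$ has a base of size $\le\mu^{++}$, then $\gH_{\mu^{++},\mu^+,\kappa}$ has no we-universal member.

\noindent 3) Assume {\rm GCH} and $\square_{\mu^{++}}$, e.g.\ $V=L$. Then in some forcing extension with the same cardinals and no new $\mu$-sequences of ordinals, $\gH_{\mu^{++},\mu^+,\kappa}$ has a ste-universal member.
\end{theorem}

For example, assume CH and consider the graphs omitting $K_{\aleph_0,\aleph_2}$. There is a universal one in $\aleph_2$, the existence of one in $\aleph_3$ is independent, and there is none in $\aleph_4,\aleph_5,\dots$.

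We turn to earlier work. Diestel, Halin and Vogler \cite{DHV} ruled out universal $K_{\aleph_0,\aleph_0}$-free graphs. Komj\'ath and Pach \cite{KP} ruled out a universal member of $\gH_{\aleph_1,\aleph_1,\aleph_0}$ under $\diamondsuit$. Kojman \cite{Kj} ruled out ste-universal members when $\cf(2^\tau)\le\lambda<2^\tau$ for some $\tau=2^{<\tau}\le\kappa$.

The closest results are those of \cite{Sh706}, which we quote by the numbering of its arXiv version of 2010. Several of them need no GCH. For $\lambda=\lambda^\kappa$ they give no we-universal if $\theta$ is a limit cardinal or $\theta\le\kappa^+$, and no ste-universal if $\theta\le2^\kappa$. For other successor $\theta$, Claim 2.4 there guesses an embedding on a set of size $\theta^+$. This requires $\lambda>\theta^+$ and an assumption such as $\lambda=\lambda^{\theta^+}$ or $\lambda\ge\beth_\omega(\theta)$. The remaining cases of the GCH theorem use $\lambda=\chi^+=2^\chi$. Theorem \ref{B}(1) is essentially Claims 3.7 and 3.12 there.\footnote{Theorem 0.1(2)(a) of \cite{Sh706} denies the existence of a ste-universal in this case, while Theorem 3.15(2) there asserts it. Claim \ref{succ} below confirms the latter.}

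Our negative results combine Shelah's black box with his club guessing. The use of club guessing against universality goes back to Kojman and Shelah \cite{KjSh}. Adding a graph generically and then embedding all graphs into it is the scheme of Shelah \cite{Sh175a} and Mekler \cite{Me}. Our iteration also has to add new clubs, which it does with small conditions as in Baumgartner \cite{Ba}. Cardinals are preserved by side conditions in the spirit of Asper\'o and Mota \cite{AsMo}, organized by a square sequence as in Mitchell \cite{Mi}.

We do not treat $\lambda<\lambda^\kappa$. Question \ref{Q} lists what is left open.

\bigskip\centerline{$*\qquad*\qquad*$}\bigskip

\begin{notation}
$S^\lambda_\chi=\{\delta<\lambda:\cf(\delta)=\chi\}$. A \emph{weak embedding} is a one-to-one map preserving edges; a \emph{strong} one also preserves non-edges. In a given graph:
\begin{itemize}
\item $N(v)$ is the set of neighbours of $v$;
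\item $Y(A)$ is the set of common neighbours of the nodes in $A$;
\item $\Gamma(A)$ is the set of nodes with at least $\kappa$ neighbours in $A$.
\end{itemize}
So a graph omits $K_{\kappa,\theta}$ iff $|Y(A)|<\theta$ whenever $|A|=\kappa$. If it does and $\theta=\mu^+$, then $|\Gamma(A)|\le|A|^\kappa\cdot\mu$ for every $A$.
\end{notation}

\begin{definition}\label{tame}
$\lambda$ is \emph{$\kappa$-tame} when one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda$ is regular, and there is no cardinal $\tau$ with $2^\kappa<\tau<\beth_\omega(\kappa)$ and $\tau^{+\tau}<\lambda=\tau^\kappa$;
\item[(b)] $\lambda$ is singular, and $\chi^\kappa\le\chi^++2^\kappa$ for every cardinal $\chi<\lambda$.
\end{enumerate}
\end{definition}

We shall use two theorems of Shelah.

\begin{fact}\label{facts}
1) {\rm(\cite[Ch.~III]{Shg})} If $\chi,\lambda$ are regular and $\chi^+<\lambda$, there are clubs $C_\delta\subseteq\delta$ of order type $\chi$, for $\delta\in S^\lambda_\chi$, such that $\{\delta:C_\delta\subseteq E\}$ is stationary for every club $E$ of $\lambda$.

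\noindent 2) {\rm(\cite{Sh460})} If $\chi\ge\beth_\omega(\kappa)$, then for every large enough regular $\partial<\beth_\omega(\kappa)$ there is $\mathcal P\subseteq[\chi]^\partial$ of size $\chi$ such that each member of $[\chi]^\partial$ is covered by fewer than $\partial$ members of $\mathcal P$.
\end{fact}

\section{Selectors and the black box}

The black box predicts an embedding on a set of size $\kappa$. The values on a larger set cannot be predicted, but it will suffice to place them in prescribed disjoint sets. Selectors (\ref{sel}) do this, and \ref{frame} combines the two devices.

\begin{convention}
In \S1 and \S2 we assume $\lambda=\lambda^\kappa\ge\theta\ge\kappa\ge\aleph_0$. We fix $G^*\in\gH_{\lambda,\theta,\kappa}$ with set of nodes $\lambda$, and compute $N,Y,\Gamma$ in $G^*$. We say $G^*$ is \emph{defeated} if some bipartite member of $\gH_{\lambda,\theta,\kappa}$ has no weak embedding into $G^*$.
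\end{convention}

\begin{definition}\label{sel}
1) A \emph{$\chi$-selector} is a sequence $s=\langle(x^s_\varepsilon,I^s_\varepsilon):\varepsilon<\chi\rangle$, where $x^s_\varepsilon<\lambda$ and the sets $I^s_\varepsilon\subseteq\lambda$ are pairwise disjoint. It \emph{fits} a function $h$ if $h(x^s_\varepsilon)\in I^s_\varepsilon$ for every $\varepsilon<\chi$.

\noindent 2) $\Sel(\lambda,\chi)$ means that there is a family of $\le\lambda$ many $\chi$-selectors such that every one-to-one $h:\lambda\to\lambda$ is fitted by one of them.
\end{definition}

\begin{claim}\label{guess}
1) Let $\chi,\lambda'$ be regular with $\chi^+<\lambda'\le\lambda$. There are $\chi$-selectors $s_\delta$, for $\delta\in S^{\lambda'}_\chi$, with all $x^{s_\delta}_\varepsilon\in\delta$ and $I^{s_\delta}_\varepsilon\subseteq\delta$, such that: if $h:\lambda'\to\lambda'$ has fibres of size $<\lambda'$, then $\{\delta:s_\delta\text{ fits }h\}$ is stationary in $\lambda'$.

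\noindent 2) If $\lambda=\chi^+$, $\chi$ is regular uncountable, and the club filter on $\chi$ has a base of size $\le\lambda$, then $\Sel(\lambda,\chi)$ holds.
\end{claim}

\begin{proof}
1) Let $\langle\gamma_\varepsilon:\varepsilon<\chi\rangle$ list the club $C_\delta$ of \ref{facts}(1) in increasing order. Put $x_\varepsilon=\gamma_\varepsilon$ and $I_\varepsilon=[\gamma_\varepsilon,\gamma_{\varepsilon+1})$. The set $E=\{\gamma<\lambda':h^{-1}[\gamma]=\gamma\}$ is a club, and $s_\delta$ fits $h$ whenever $C_\delta\subseteq E$.

2) For $\beta<\lambda$ fix a one-to-one $e_\beta:\beta\to\chi$. For each $\beta$ and each club $\{\gamma_\varepsilon:\varepsilon<\chi\}$ in the base, take the selector with $x_\varepsilon=\gamma_\varepsilon$ and $I_\varepsilon=e_\beta^{-1}[[\gamma_\varepsilon,\gamma_{\varepsilon+1})]$. Given $h$, choose $\beta\supseteq h[\chi]$ and argue as in (1) with $e_\beta\circ h\rest\chi$.
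\end{proof}

\begin{definition}\label{frame}
Let $\cS$ be a non-empty set of size $\le\lambda$, usually a set of selectors.

\noindent 1) Let $U={}^{\kappa>}(\lambda\times\cS)\times\lambda$. Let $\Lambda$ be the set of $\eta=\langle(y^\eta_i,s^\eta_i):i<\kappa\rangle\in{}^\kappa(\lambda\times\cS)$ in which the $y^\eta_i$ are distinct. For $\eta\in\Lambda$ let
\[
A_\eta=\{(\eta\rest i,0):i<\kappa\},\qquad Y_\eta=Y(\{y^\eta_i:i<\kappa\}).
\]
Note that $|Y_\eta|<\theta$.

\noindent 2) Suppose that for each $\eta\in\Lambda$ we are given a cardinal $m_\eta<\theta$ and a set $S_\eta$ consisting of at most one point $(\eta\rest i,x)\in U$ for each $i<\kappa$. Then $G[\bar m,\bar S]$ is the bipartite graph with sides $U$ and $\{(\eta,j):\eta\in\Lambda,\ j<m_\eta\}$, in which $(\eta,j)$ is joined to the points of $A_\eta\cup S_\eta$.

\noindent 3) Let $f$ map $U$ one-to-one into $\lambda$. Write $f_{\eta\rest i}(x)=f(\eta\rest i,x)$. We call $\eta$ \emph{$f$-correct} if $y^\eta_i=f_{\eta\rest i}(0)$ for all $i<\kappa$.
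\end{definition}

\begin{observation}\label{basic}
1) Let $G$ be a bipartite graph with $\lambda$ nodes and sides $U,V$. Suppose each node of $V$ has $\le\kappa$ neighbours, and $V$ is divided into classes of size $<\theta$ so that nodes from different classes have $<\kappa$ common neighbours. Then $G\in\gH_{\lambda,\theta,\kappa}$. In particular $G[\bar m,\bar S]\in\gH_{\lambda,\theta,\kappa}$.

\noindent 2) An $f$-correct $\eta\in\Lambda$ can be built by recursion, choosing $s^\eta_i\in\cS$ freely once $f_{\eta\rest i}$ is known. If $f$ weakly embeds $G[\bar m,\bar S]$ into $G^*$ and $\eta$ is $f$-correct, then $f(\eta,j)\in Y_\eta$ for all $j<m_\eta$.
\end{observation}

\begin{proof}
1) A copy of $K_{\kappa,\theta}$ has one side in $V$. By the bound on degrees, this side has size $\theta$. So it meets two classes, which is impossible. In $G[\bar m,\bar S]$ the classes are given by $\eta$, and $\lambda^\kappa=\lambda$ bounds the number of nodes.

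2) Immediate.
\end{proof}

Parts (1) and (2) of the next claim are from \cite{Sh706}, and (3) adapts the argument of Claim 2.4 there.

\begin{claim}\label{easy}
1) If $\theta$ is a limit cardinal or $\theta=\kappa$, then $G^*$ is defeated.

\noindent 2) If $\theta\le2^\kappa$, then $G^*$ is not ste-universal.

\noindent 3) If $\theta=\mu^+>\kappa$ and $[\kappa]^\kappa$ has $\theta^+$ members with pairwise intersections of size $<\kappa$, then $G^*$ is defeated.
\end{claim}

\begin{proof}
1) If $\theta$ is a limit cardinal, let $S_\eta=\emptyset$ and let $m_\eta$ be the first cardinal above $|Y_\eta|$. Now apply \ref{basic}.

Suppose $\theta=\kappa$. Let $T$ be the tree of one-to-one sequences of length $<\kappa$ of nodes of $G^*$ in which entries at places of different parity are joined. As $G^*$ omits $K_{\kappa,\kappa}$, the tree has no chain of size $\kappa$. Join two members of $T$ if they are comparable and their lengths differ in parity. In a copy of $K_{\kappa,\kappa}$, one side would contain two incomparable members; the other side would lie below both, and so have size $<\kappa$. Hence $T\in\gH_{\lambda,\kappa,\kappa}$. A weak embedding $f$ of $T$ into $G^*$ would yield a chain of size $\kappa$, by the recursion $y_i=f(\langle y_j:j<i\rangle)$.

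2) Fix $\eta\in\Lambda$. There are $2^\kappa\ge\theta$ sets $b\subseteq\kappa$ containing all even ordinals. They cannot all have the form $\{i:y^\eta_i\in N(y)\}$, since then the $y^\eta_{2i}$ would have $\theta$ common neighbours. Choose $b_\eta$ not of this form, and add to $U$ a node joined exactly to $\{(\eta\rest i,0):i\in b_\eta\}$. The resulting graph is in $\gH_{\lambda,\theta,\kappa}$ by \ref{basic}(1). If $f$ were a strong embedding, any $f$-correct $\eta$ would contradict the choice of $b_\eta$.

3) Let $\langle b_\xi:\xi<\theta^+\rangle$ list the given sets. Fix $\eta\in\Lambda$ and let $Y_\xi=Y(\{y^\eta_i:i\in b_\xi\})$, so $|Y_\xi|\le\mu$. If $\cf(\xi)=\theta$, then $Y_\xi\cap\bigcup_{\zeta<\xi}Y_\zeta\subseteq\bigcup_{\zeta<\xi'}Y_\zeta$ for some $\xi'<\xi$. By Fodor's lemma there are $X_\eta\in[\theta^+]^{\theta^+}$ and $Z_\eta\in[\lambda]^{\le\theta}$ with $Y_\xi\cap Y_\zeta\subseteq Z_\eta$ for distinct $\xi,\zeta\in X_\eta$.

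Divide $X_\eta$ into pairs $\{\xi,\zeta\}$. For each pair add to $U$ a node joined to $\{(\eta\rest i,0):i\in b_\xi\cup b_\zeta\}$. As $\theta^+\le2^\kappa\le\lambda$, \ref{basic}(1) applies with one-element classes. If $f$ is a weak embedding and $\eta$ is $f$-correct, then $f$ maps $\theta^+$ nodes into $Z_\eta$, a contradiction.
\end{proof}

\section{No we-universal}

In this section $\theta=\mu^+>\kappa$ and $\nu=\mu^\kappa$; so $|Y_\eta|\le\mu$ and $\nu\le\lambda$. We choose $S_\eta$ so that $Y_\eta$ has too little room for the images of the nodes $(\eta,j)$. Claims \ref{large} and \ref{singular} handle $\lambda\ge\nu^{+3}$. Claims \ref{sparse} and \ref{issparse} deal with smaller $\lambda$.

\begin{claim}\label{large}
If $\Sel(\lambda,\nu^+)$ holds, then $G^*$ is defeated. In particular this is so if $\lambda\ge\nu^{+3}$ is regular.
\end{claim}

\begin{proof}
Let $\cS$ witness $\Sel(\lambda,\nu^+)$. Fix $\eta\in\Lambda$ and write $s=s^\eta_0$. As $|\Gamma(Y_\eta)|\le\nu$, there is $\varepsilon<\nu^+$ with $I^s_\varepsilon\cap\Gamma(Y_\eta)=\emptyset$. Put $S_\eta=\{(\langle\rangle,x^s_\varepsilon)\}$ and $m_\eta=\kappa$.

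Suppose $f$ weakly embeds $G[\bar m,\bar S]$ into $G^*$. Take an $f$-correct $\eta$ such that $s=s^\eta_0$ fits $f_{\langle\rangle}$. The $\kappa$ nodes $f(\eta,j)$ lie in $Y_\eta$, and all are joined to $f_{\langle\rangle}(x^s_\varepsilon)$. So this last node belongs to $I^s_\varepsilon\cap\Gamma(Y_\eta)$, a contradiction.

The second sentence follows from \ref{guess}(1).
\end{proof}

For singular $\lambda$ we add nodes which force the image of a set of size $\nu^{+3}$ into a predictable place.

\begin{claim}\label{singular}
If $\lambda>\nu$ is singular and $\kappa$-tame, then $G^*$ is defeated.
\end{claim}

\begin{proof}
Let $\chi=\nu^{+3}<\lambda$. Choose a family $\mathcal B$ of $\le\lambda$ subsets of $\lambda$ such that $\lambda\in\mathcal B$, the family is closed under $\Gamma$, and each infinite $B\in\mathcal B$ is the union of a fixed increasing sequence $\langle B_\xi:\xi<\cf|B|\rangle$ of members of $\mathcal B$ of smaller cardinality. If $\cf|B|=\chi$, define a partial function $r_B$ from $\lambda$ to $\chi$ by
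\[
r_B(y)=\min\{\xi:y\in\Gamma(\Gamma(B_\xi))\}.
\]
Take $\nu^+$-selectors $s_\delta$ as in \ref{guess}(1) for $\lambda'=\chi$. Let $\cS$ consist of the selectors $\langle(x^{s_\delta}_\varepsilon,r_B^{-1}[I^{s_\delta}_\varepsilon]):\varepsilon<\nu^+\rangle$ for all such $B$ and $\delta$. From $\cS$ define $G[\bar m,\bar S]$ as in the proof of \ref{large}.

We enlarge this graph. Partition $S^\chi_{\cf(\kappa)}$ into stationary sets $W_x$, $x<\chi$. For $\delta\in W_x$, let $\mathcal M_\delta$ be a maximal family of cofinal subsets of $\delta$ of order type $\kappa$ with pairwise intersections of size $<\kappa$. For $A\in\mathcal M_\delta$, add a node $v_A$ joined to the points of $\{\langle\rangle\}\times(A\cup\{x\})$. The resulting graph $G$ is in $\gH_{\lambda,\theta,\kappa}$ by \ref{basic}(1), each $v_A$ forming its own class.

Suppose $f$ weakly embeds $G$ into $G^*$, and let $h=f_{\langle\rangle}\rest\chi$.
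\begin{itemize}
\item[$(*)_1$] If $D\subseteq\lambda$ and $|h^{-1}[D]|=\chi$, then $\Rang(h)\subseteq\Gamma(\Gamma(D))$.
\end{itemize}
[Why? For all $\delta\in S^\chi_{\cf(\kappa)}$ in some club, $h^{-1}[D]\cap\delta$ has a cofinal subset of order type $\kappa$. By maximality some $A\in\mathcal M_\delta$ meets this subset in $\kappa$ points, so $f(v_A)\in\Gamma(D)$. For each $x<\chi$ there are $\chi$ such $\delta$ in $W_x$. So $h(x)$ has $\chi$ neighbours in $\Gamma(D)$.]

Choose $B\in\mathcal B$ of least cardinality with $|h^{-1}[B]|=\chi$. No $B_\xi$ has this property, so $\cf|B|=\chi$.
\begin{itemize}
\item[$(*)_2$] $|\Gamma(\Gamma(B_\xi))|<|B|$ for every $\xi<\chi$.
\end{itemize}
[Why? The left side is at most $(|B_\xi|+\mu)^\kappa$. If $|B|=\chi$, this is at most $(\nu^{++})^\kappa=\nu^{++}$. Otherwise $|B|$ is a limit cardinal above $\nu$, and we use \ref{tame}(b).]

As $\chi>\kappa$ is regular, $\Gamma(\Gamma(B))=\bigcup_{\xi<\chi}\Gamma(\Gamma(B_\xi))$. So by $(*)_1$ the function $r_B\circ h$ is defined on all of $\chi$. By $(*)_2$ and the minimality of $|B|$, its fibres have size $<\chi$. Hence some $s_\delta$ fits $r_B\circ h$, that is, some member of $\cS$ fits $f_{\langle\rangle}$. This gives a contradiction as in \ref{large}.
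\end{proof}

\begin{definition}
For $\partial\ge\kappa$, we call $G^*$ \emph{$\partial$-sparse} if for each $\gamma<\lambda$, fewer than $\lambda$ nodes have $\ge\partial$ neighbours below $\gamma$.
\end{definition}

Suppose $2^\kappa\le\mu<\nu$, and let $\tau$ be the least cardinal with $\tau^\kappa>\mu$. Standard cardinal arithmetic gives
\begin{itemize}
\item[$\boxplus$] $2^\kappa<\tau\le\mu$, \ $\cf(\tau)\le\kappa$, \ $\chi^\kappa<\tau$ for all $\chi<\tau$, \ and $\tau^{\cf(\tau)}=\tau^\kappa=\nu$.
\end{itemize}

\begin{claim}\label{sparse}
Assume $\lambda$ is regular and $G^*$ is $\partial$-sparse. Then $G^*$ is defeated in each of the following cases:
\begin{enumerate}
\item[(a)] $\partial\le\mu$ and $\lambda>\theta^+$;
\item[(b)] $\partial^\kappa\le\mu<\nu$.
\end{enumerate}
\end{claim}

\begin{proof}
\begin{itemize}
\item[$(*)_1$] There are $\sigma$ with $1\le\sigma\le\kappa$ and regular cardinals $\chi_i$ $(i<\sigma)$ such that $\chi_i^+<\lambda$ and $\partial^\sigma\le\mu<\prod_{i<\sigma}\chi_i$.
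\end{itemize}
[Why? In case (a) take $\sigma=1$ and $\chi_0=\theta$. In case (b) take $\tau$ as in $\boxplus$, $\sigma=\cf(\tau)$, and let the $\chi_i$ increase to $\tau$; their product is $\tau^\sigma=\nu$.]

By sparseness there is a club $E$ of $\lambda$ such that if $\gamma<\delta\in E$ and $y\ge\delta$, then $|N(y)\cap\gamma|<\partial$. Hence
\begin{itemize}
\item[$(*)_2$] if $\delta\in E$ and $\delta\le y<\lambda$, then $|N(y)\cap\delta|\le\partial$.
\end{itemize}
Let $\cS$ consist of the selectors $s_\delta$ of \ref{guess}(1), for $\lambda'=\lambda$ and $\delta\in\bigcup_{i<\sigma}S^\lambda_{\chi_i}$. Call $\eta\in\Lambda$ \emph{relevant} if for each $i<\sigma$ we have $s^\eta_i=s_{\delta_i}$ with $\delta_i\in E\cap S^\lambda_{\chi_i}$. For such $\eta$ let $\delta_\eta=\sup_{i<\sigma}\delta_i$; it belongs to $E$.

Fix a relevant $\eta$ and write $s(i)=s^\eta_i$. Say that $y$ \emph{covers} $e\in\prod_{i<\sigma}\chi_i$ if $N(y)$ meets $I^{s(i)}_{e(i)}$ for every $i<\sigma$. By $(*)_2$, a node $y\ge\delta_\eta$ covers at most $\partial^\sigma\le\mu$ functions. As $|Y_\eta|\le\mu$, by $(*)_1$ some $e$ is covered by no $y\in Y_\eta\setminus\delta_\eta$. Put
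\[
S_\eta=\{(\eta\rest i,x^{s(i)}_{e(i)}):i<\sigma\},\qquad m_\eta=1.
\]
For irrelevant $\eta$ put $m_\eta=0$ and $S_\eta=\emptyset$.

Suppose $f$ weakly embeds $G[\bar m,\bar S]$ into $G^*$. Call $\eta$ \emph{good} if it is relevant and $f$-correct, and $s^\eta_i$ fits $f_{\eta\rest i}$ for all $i<\sigma$. For good $\eta$ the node $f(\eta,0)$ lies in $Y_\eta$ and covers the chosen $e$. So $f(\eta,0)<\delta_\eta$.

For any club $D$ of $\lambda$, \ref{guess}(1) and \ref{basic}(2) give a good $\eta$ with all $\delta_i\in D$, hence with $\delta_\eta\in D$. So $\{\delta_\eta:\eta\text{ good}\}$ is stationary. Choosing one good $\eta$ for each of its members, we get a one-to-one regressive function on it. This contradicts Fodor's lemma.
\end{proof}

\begin{claim}\label{issparse}
1) If $\lambda\in\{\nu^+,\nu^{++}\}$, then $G^*$ is $\kappa$-sparse.

\noindent 2) If $2^\kappa\le\mu$ and $\lambda=\nu$ is regular and $\kappa$-tame, then $G^*$ is $\partial$-sparse for some $\partial$ with $\partial^\kappa\le\mu$.
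\end{claim}

\begin{proof}
1) For $\gamma<\lambda$ we have $|\Gamma(\gamma)|\le|\gamma|^\kappa\cdot\mu<\lambda$, by Hausdorff's formula.

2) Let $\tau$ be as in $\boxplus$, so $\tau^\kappa=\lambda$. It suffices to find a regular $\partial\in(\kappa,\tau)$ such that for cofinally many $\gamma<\lambda$:
\begin{itemize}
\item[$(*)_\gamma$] there is $\mathcal P\subseteq[\gamma]^\kappa$ of size $\le|\gamma|+\tau$ such that every member of $[\gamma]^\partial$ includes a member of $\mathcal P$.
\end{itemize}
Indeed, then $\partial^\kappa<\tau\le\mu$. Also, a node with $\ge\partial$ neighbours below $\gamma$ lies in $\bigcup_{A\in\mathcal P}Y(A)$, a set of size $<\lambda$.

\smallskip\noindent\underline{Case 1}: $\tau\ge\beth_\omega(\kappa)$. For $\gamma\in[\tau,\lambda)$, take the family given by \ref{facts}(2) for some regular $\partial_\gamma\in(\kappa,\beth_\omega(\kappa))$. The subsets of size $\kappa$ of its members witness $(*)_\gamma$ for $\partial_\gamma$. As $\lambda>\beth_\omega(\kappa)$ is regular, one value $\partial$ occurs for cofinally many $\gamma$.

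\smallskip\noindent\underline{Case 2}: $\tau<\beth_\omega(\kappa)$. By tameness, and as $\tau^{+\tau}$ is singular, $\lambda<\tau^{+\partial}$ for some regular $\partial\in(\kappa,\tau)$. We prove $(*)_\gamma$ by induction; we may assume $\gamma$ is a cardinal. For $\gamma<\tau$ take $\mathcal P=[\gamma]^\kappa$. If $\tau\le\gamma<\lambda$, then $\cf(\gamma)\ne\partial$. So every member of $[\gamma]^\partial$ has $\partial$ points below some $\gamma'<\gamma$, and the union of the earlier families works.
\end{proof}

\section{A universal in $\mu^+$}

Here $\mu=\mu^\kappa$. The limit step of the forcing in \S4 is modelled on the proof of \ref{succ}. The building block is a coloured form of Rado's graph \cite{Ra}.

\begin{observation}\label{rado}
Let $T$ be a set with $1\le|T|\le\mu$. There is a graph $K$ with $\mu$ nodes, coloured by members of $T$, into which every $T$-coloured graph with $\le\mu$ nodes has a colour-preserving weak embedding. If $2^{<\mu}=\mu$, we can demand strong embeddings.
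\end{observation}

\begin{proof}
For weak embeddings take a complete graph in which each colour occurs $\mu$ times. For strong ones, the nodes are the triples $(\alpha,t,b)$ with $\alpha<\mu$, $t\in T$ and $b\subseteq\alpha$; such a node has colour $t$. For $\alpha<\alpha'$ join $(\alpha,t,b)$ to $(\alpha',t',b')$ iff $\alpha\in b'$. Given a graph with nodes $v_\alpha$, send $v_\alpha$ to $(\alpha,t,b)$, where $t$ is its colour and $b$ is the set of indices of its earlier neighbours.
\end{proof}

\begin{claim}\label{succ}
Theorem \ref{B}(1) holds.
\end{claim}

\begin{proof}
We build a graph on a disjoint union $\bigcup_{\xi<\mu^+}K_\xi$. Let $T_\xi$ be the set of $t\subseteq\bigcup_{\zeta<\xi}K_\zeta$ with $|t\cap\bigcup_{\zeta\le\gamma}K_\zeta|<\kappa$ for all $\gamma<\xi$. Such $t$ have size $\le\kappa$, so $|T_\xi|\le\mu$. Let $K_\xi$ be as in \ref{rado} for $T_\xi$, and join each of its nodes to the members of its colour. A set of $\kappa$ nodes lies in some $\bigcup_{\zeta\le\gamma}K_\zeta$, and then so do its common neighbours. So the graph is in $\gH_{\mu^+,\mu^+,\kappa}$.

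Any $G\in\gH_{\mu^+,\mu^+,\kappa}$ is an increasing union of sets $X_\xi$ $(\xi<\mu^+)$ of size $\le\mu$ with $\Gamma(X_\xi)\subseteq X_\xi$; to get them, iterate $\Gamma$ for $\kappa^+$ steps. By induction on $\xi$, embed $X_\xi\setminus\bigcup_{\zeta<\xi}X_\zeta$ into $K_\xi$, colouring each node by the image of the set of its neighbours in $\bigcup_{\zeta<\xi}X_\zeta$.
\end{proof}

\section{A universal in $\mu^{++}$}

We prove Theorem \ref{B}(3). The nodes of all graphs are arranged in $\lambda$ columns. The universal graph is added generically, and the $\alpha$-th graph is embedded into it after its columns are merged along a generic club. The forcing is defined in \ref{forcing}. The main points are its completeness (\ref{closed}) and the preservation of $\lambda$ (\ref{proper}).

\begin{convention}
In this section $\mu=\mu^\kappa$, $\theta=\mu^+$ and $\lambda=\theta^+$. The ground model satisfies GCH and $\square_\lambda$. A graph is \emph{free} if every set of $\kappa$ nodes has $\le\mu$ common neighbours. For conditions, $p\le q$ means that $q$ is stronger.
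\end{convention}

\begin{definition}
1) Let $\Omega=\lambda\times\theta$, $\Omega_\delta=\delta\times\theta$ and $\col(\delta,\zeta)=\delta$. In a graph on a subset of $\Omega$, a neighbour $u$ of $v$ is a \emph{lower neighbour} if $\col(u)<\col(v)$.

\noindent 2) Such a graph is \emph{layered} if $|N(v)\cap\Omega_{\gamma+1}|<\kappa$ whenever $\gamma<\col(v)$.

\noindent 3) A set $D$ of nodes is \emph{closed} if $\Gamma(D)\subseteq D$ and $D$ contains all lower neighbours of its members.
\end{definition}

\begin{observation}\label{layer}
(Of the assumptions, only $\mu=\mu^\kappa$ is used.)

\noindent 1) In a layered graph each node $v$ has $\le\kappa$ lower neighbours. If $\delta\le\col(v)$ and $\cf(\delta)>\kappa$, then $|N(v)\cap\Omega_\delta|<\kappa$.

\noindent 2) The union of two closed sets is closed, and so is the union of an increasing $\kappa^+$-sequence of closed sets. If $D$ is closed in the subgraph induced on a closed set, then $D$ is closed.

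\noindent 3) In a free layered graph, each set of $\le\mu$ nodes is included in a closed set of size $\le\mu$.

\noindent 4) Every member of $\gH_{\lambda,\theta,\kappa}$ embeds strongly into a free layered graph on $\Omega$.
\end{observation}

\begin{proof}
An increasing union of sets of size $<\kappa$ has size $\le\kappa$; this gives (1). Part (2) is immediate. For (3), add lower neighbours and apply $\Gamma$, and repeat this $\kappa^+$ times.

For (4), as $\theta^\kappa=\theta$, the graph is an increasing union of sets $X_\gamma$ $(\gamma<\lambda)$ of size $\le\theta$ with $\Gamma(X_\gamma)\subseteq X_\gamma$. Put $X_\gamma\setminus\bigcup_{\beta<\gamma}X_\beta$ in column $\gamma$, and leave the unused points of $\Omega$ isolated.
\end{proof}

Fix a $\square_\lambda$-sequence $\bar C=\langle C_\beta:\beta<\lambda^+\text{ limit}\rangle$. Thus $C_\beta$ is a club of $\beta$ of order type $\le\lambda$, and $C_\gamma=C_\beta\cap\gamma$ for each limit point $\gamma$ of $C_\beta$. We use Todorcevic's function $\varrho$; see \cite[Ch.~7]{To}, and \cite{Cu} for a summary.

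\begin{fact}\label{rho}
There is $\varrho:[\lambda^+]^2\to\lambda$ such that the sets $d(\beta,\delta)=\{\alpha<\beta:\varrho(\alpha,\beta)\le\delta\}$, for $\beta<\lambda^+$ and $\delta<\lambda$, satisfy:
\begin{enumerate}
\item[(a)] $|d(\beta,\delta)|\le\theta$;
\item[(b)] if $\alpha\in d(\beta,\delta)$, then $d(\alpha,\delta)=d(\beta,\delta)\cap\alpha$;
\item[(c)] $d(\beta,\delta)$ is a topologically closed subset of $\beta$;
\item[(d)] if $\beta$ is a limit and $\alpha\in d(\beta,\delta)$, then $\otp(C_\beta\cap\alpha)\le\delta$.
\end{enumerate}
\end{fact}

Clause (b) restates the two subadditivity inequalities, and (d) is part of the definition of $\varrho$. By (b), every initial segment of a set $d(\beta,\delta)$ is again of the form $d(\beta',\delta)$.

\begin{claim}\label{trace}
Let $M\prec(\mathcal H(\chi),\in)$ for a large regular $\chi$. Assume $\bar C,\varrho,\epsilon\in M$, $\epsilon<\lambda^+$, and $M\cap\lambda=\delta^*$ is an ordinal. If $\delta<\delta^*$ and $B=d(\beta,\delta)\subseteq\epsilon$, then $B\cap M\in M$.
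\end{claim}

\begin{proof}
If $\alpha\in B\cap M$, then $B\cap\alpha=d(\alpha,\delta)$ belongs to $M$, and by (a) it is a subset of $M$. So $B\cap M$ is an initial segment of $B$, and we are done if it is empty or has a last element. Otherwise let $\gamma=\sup(B\cap M)$. By (b) and (c), $B\cap M=d(\gamma,\delta)$. So it suffices to show $\gamma\in M$.

If not, let $\gamma^*=\min(M\cap\lambda^+\setminus\gamma)$, which exists as $\gamma\le\epsilon\in M$. Then $\gamma=\sup(M\cap\gamma^*)<\gamma^*$. Hence $\gamma^*$ is a limit ordinal, $\otp(C_{\gamma^*})=\lambda$, and $\gamma$ is a limit point of $C_{\gamma^*}$. So $C_\gamma=C_{\gamma^*}\cap\gamma$. The first $\delta+1$ elements of $C_{\gamma^*}$ lie in $M$, hence below $\gamma$. By (d), $d(\gamma,\delta)$ is bounded in $\gamma$, a contradiction.
\end{proof}

\begin{definition}\label{forcing}
By induction on $\epsilon\le\lambda^+$ we define a forcing $\bbP_\epsilon$. For $\epsilon<\lambda^+$ we also choose a $\bbP_\epsilon$-name $\dot G_\epsilon$ of a free layered graph on $\Omega$; the choice is specified at the end of the section.

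\noindent 1) $p\in\bbP_\epsilon$ iff $p=(g^p,\Sigma^p,\langle\dot f^p_\alpha:\alpha\in u^p\rangle)$, where:
\begin{enumerate}
\item[(a)] $g^p$ is a layered graph on a set $a^p\subseteq\Omega$ of size $\le\mu$.
\item[(b)] $\Sigma^p\subseteq S^\lambda_\theta\times\epsilon$ is a union of $\le\mu$ sets of the form $\{\delta\}\times d(\beta,\delta)$. For $\alpha<\epsilon$ and $v\in\Omega$ we let
\[
c^p_\alpha=\{\delta:(\delta,\alpha)\in\Sigma^p\},\qquad \pi^p_\alpha(v)=\sup\{\delta\in c^p_\alpha:\delta\le\col(v)\},
\]
with $\sup\emptyset=0$.
\item[(c)] $u^p\in[\epsilon]^{\le\mu}$. For each $\alpha<\epsilon$,
\[
p\rest\alpha:=(g^p,\ \Sigma^p\cap(\lambda\times\alpha),\ \langle\dot f^p_\beta:\beta\in u^p\cap\alpha\rangle)
\]
belongs to $\bbP_\alpha$.
\item[(d)] For $\alpha\in u^p$, $\dot f^p_\alpha$ is a canonical $\bbP_\alpha$-name. The condition $p\rest\alpha$ forces that $\dot f^p_\alpha$ is a strong embedding into $g^p$ of the subgraph of $\dot G_\alpha$ induced on some closed set, and that $\col(\dot f^p_\alpha(v))=\pi^p_\alpha(v)$ for all $v$ in this set.
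\end{enumerate}
2) $p\le q$ iff:
\begin{enumerate}
\item[(e)] $g^p$ is an induced subgraph of $g^q$, and $a^p$ is closed in $g^q$;
\item[(f)] $\Sigma^p\subseteq\Sigma^q$ and $u^p\subseteq u^q$;
\item[(g)] for $\alpha\in u^p$, $q\rest\alpha$ forces $\dot f^p_\alpha\subseteq\dot f^q_\alpha$ and $\Rang(\dot f^q_\alpha)\cap a^p=\Rang(\dot f^p_\alpha)$.
\end{enumerate}
3) $p$ is \emph{explicit} if each $\dot f^p_\alpha$ is the standard name of a function $f^p_\alpha$ from the ground model.
\end{definition}

\begin{observation}\label{proj}
The relation $\le$ is transitive, and $p\rest\alpha\le p$. Suppose $\alpha<\epsilon$, $p\in\bbP_\epsilon$ and $p\rest\alpha\le r\in\bbP_\alpha$. Then $p$ and $r$ have a common extension, with graph $g^r$, second component $\Sigma^r\cup\Sigma^p$, and the names of $r$ below $\alpha$ and of $p$ from $\alpha$ on. Hence $\bbP_\alpha$ is a complete subforcing of $\bbP_\epsilon$.
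\end{observation}

\begin{proof}
By induction on $\epsilon$. Note that adding $\Sigma^r$ does not change $c^p_\beta$ for $\beta\ge\alpha$.
\end{proof}

The next claim is where we use that columns are merged. At a limit, the union of the domains need not be closed, and we do not yet know its closure. However, the missing nodes can go into only $\mu$ columns, all known in advance. So we can prepare room for every possibility.

\begin{claim}\label{closed}
Every increasing sequence $\langle p_i:i<i^*\rangle$ in $\bbP_\epsilon$ with $0<i^*<\theta$ has an upper bound $q$. Given $\alpha^*<\epsilon$ and $v^*\in\Omega$, we can also have $\alpha^*\in u^q$ and $q\rest\alpha^*\Vdash v^*\in\Dom(\dot f^q_{\alpha^*})$.
\end{claim}

\begin{proof}
By induction on $\epsilon$. So for $\alpha<\epsilon$, forcing with $\bbP_\alpha$ adds no $\mu$-sequences of ordinals, and \ref{rado} and \ref{layer} remain true in the extension.

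Let $g=\bigcup_ig^{p_i}$, a layered graph on $a=\bigcup_ia^{p_i}$ in which each $a^{p_i}$ is closed. Let $\Sigma^q=\bigcup_i\Sigma^{p_i}$ and $u^q=\bigcup_iu^{p_i}\cup\{\alpha^*\}$. Let $E$ be the topological closure of $\{0\}\cup\bigcup_\alpha c^q_\alpha$. Then $|E|\le\mu$, and every $\pi^q_\alpha$ takes its values in $E$.

\smallskip\noindent\underline{Stage A}: the graph. By induction on $\delta\in E$ we choose a set $K_\delta\subseteq(\{\delta\}\times\theta)\setminus a$ of size $\mu$. Let $T_\delta$ be the set of all
\[
t\subseteq(a\cap\Omega_{\delta+1})\cup\bigcup\{K_\gamma:\gamma\in E\cap\delta\}
\]
such that
\begin{itemize}
\item[$(*)_1$] $|t\cap a^{p_i}|<\kappa$ for all $i<i^*$, and $|t\cap\Omega_{\gamma+1}|<\kappa$ for all $\gamma<\delta$.
\end{itemize}
Such $t$ have size $\le\kappa$, so $|T_\delta|\le\mu$. Put on $K_\delta$ the $T_\delta$-coloured graph of \ref{rado} for strong embeddings, and join each node of $K_\delta$ to the members of its colour. Together with $g$, this defines $g^q$.

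No new node is a lower neighbour of a node of $a$. So by $(*)_1$, $g^q$ is layered and each $a^{p_i}$ is closed in it.

\smallskip\noindent\underline{Stage B}: the embeddings. We choose $\dot f^q_\alpha$ by induction on $\alpha\in u^q$, so that each $q\rest\alpha$ is a condition above all $p_i\rest\alpha$. Work in an extension by $\bbP_\alpha$ whose generic contains $q\rest\alpha$. Write $\pi=\pi^q_\alpha$, and let $f_i$ be the value of $\dot f^{p_i}_\alpha$ when $\alpha\in u^{p_i}$. Let $f=\bigcup_if_i$ and $D=\Dom(f)$. For $v\in D$ we have $\col(f(v))=\pi^{p_i}_\alpha(v)$ for all large enough $i$, hence $\col(f(v))=\pi(v)$.

Choose a closed set $D'\supseteq D\cup\{v^*\}$ of $G_\alpha$ of size $\le\mu$. We extend $f$ to $f'$ on $D'$. By induction on $\delta\in E$, we map the set $D_\delta=\{v\in D'\setminus D:\pi(v)=\delta\}$ into $K_\delta$. For $v\in D_\delta$ let
\[
t_v=f'\bigl[N(v)\cap\bigl(D\cup\textstyle\bigcup_{\gamma\in E\cap\delta}D_\gamma\bigr)\bigr].
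\]
\begin{itemize}
\item[$(*)_2$] $t_v\in T_\delta$.
\end{itemize}
[Why? The node $v$ is not a lower neighbour of any $w\in D$, since each $\Dom(f_i)$ is closed. So each neighbour $w\in D$ of $v$ has $\pi(w)\le\delta$, and $t_v$ is a subset of the required set.

For the first half of $(*)_1$ we may assume $\alpha\in u^{p_i}$; if there is no such $i$, then $t_v\cap a=\emptyset$. By \ref{forcing}(g), $t_v\cap a^{p_i}\subseteq\Rang(f_i)$. And $v$ has $<\kappa$ neighbours in the closed set $\Dom(f_i)$.

For the second half, let $\gamma<\delta=\pi(v)$. There is $\gamma'\in c^q_\alpha$ with $\gamma<\gamma'\le\col(v)$. Every $w$ with $\pi(w)\le\gamma$ lies in $\Omega_{\gamma'}$. As $\cf(\gamma')=\theta$, \ref{layer}(1) shows that $v$ has $<\kappa$ neighbours there.]

Colour each $v\in D_\delta$ by $t_v$, and let $f'\rest D_\delta$ be a colour-preserving strong embedding into $K_\delta$. In the end $f'$ strongly embeds the subgraph of $G_\alpha$ induced on $D'$ into $g^q$. Moreover $\col(f'(v))=\pi(v)$ and $\Rang(f')\cap a=\Rang(f)$. So a name $\dot f^q_\alpha$ for $f'$ satisfies clauses (d) and (g) of \ref{forcing}.
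\end{proof}

\begin{claim}\label{cc}
1) The explicit conditions are dense in $\bbP_\epsilon$. If $\epsilon<\lambda^+$, there are at most $\lambda$ of them.

\noindent 2) $\bbP_{\lambda^+}=\bigcup_{\epsilon<\lambda^+}\bbP_\epsilon$ satisfies the $\lambda^+$-c.c.
\end{claim}

\begin{proof}
1) Given $p_0$, use \ref{proj} and \ref{closed} to build an increasing sequence $\langle p_i:i<\kappa^+\rangle$ such that, for each $\alpha\in u^{p_i}$, $p_{i+1}\rest\alpha$ forces a value $f_{i,\alpha}$ to $\dot f^{p_i}_\alpha$. This is possible as $\kappa^+\le\mu$. Let $q$ consist of $\bigcup_ig^{p_i}$, $\bigcup_i\Sigma^{p_i}$ and the functions $\bigcup_if_{i,\alpha}$. By induction on $\alpha$, $q\rest\alpha$ is a condition above all $p_i\rest\alpha$; the domains are forced to be closed by \ref{layer}(2). The count follows from $\lambda^\theta=\lambda$.

2) Let $p_\xi$ be explicit for $\xi\in S^{\lambda^+}_\lambda$. Each $p_\xi\rest\xi$ belongs to $\bbP_\epsilon$ for some $\epsilon<\xi$. By Fodor's lemma and (1), $p_\xi\rest\xi$ is constant on a stationary set. Take $\xi<\xi'$ in this set with $p_\xi\in\bbP_{\xi'}$. Then $p_{\xi'}\rest\xi'=p_\xi\rest\xi\le p_\xi$, so $p_\xi$ and $p_{\xi'}$ are compatible by \ref{proj}.
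\end{proof}

\begin{claim}\label{proper}
For $\epsilon<\lambda^+$, forcing with $\bbP_\epsilon$ preserves the regularity of $\lambda$.
\end{claim}

\begin{proof}
Let $p$ be explicit and let $\dot h$ name a function from $\theta$ to $\lambda$. Choose $M$ as in \ref{trace} with $|M|=\theta$, ${}^\mu M\subseteq M$ and $p,\dot h,\bbP_\epsilon\in M$. Then $\delta^*=M\cap\lambda$ has cofinality $\theta$, and $M\cap\Omega=\Omega_{\delta^*}$. Also $M\cap\epsilon\subseteq d(\epsilon,\delta^*)$.

Let $p^*$ be obtained from $p$ by adding $\{\delta^*\}\times d(\epsilon,\delta^*)$ to $\Sigma^p$. All domains $\Dom(f^p_\alpha)$ lie in $\Omega_{\delta^*}$, so $p^*$ is a condition above $p$. We show that if $\mathcal D\in M$ is dense open and $q\ge p^*$, then $q$ is compatible with a member of $\mathcal D\cap M$. It follows that $p^*$ forces $\Rang(\dot h)\subseteq\delta^*$. We may assume that $q$ is explicit and belongs to $\mathcal D$.

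Let $a^*=a^q\cap M$ and let $g^*$ be the subgraph of $g^q$ induced on $a^*$. Let $\Sigma^*=\Sigma^q\cap M$, $u^*=u^q\cap M$, and $f^*_\alpha=f^q_\alpha\rest\Omega_{\delta^*}$ for $\alpha\in u^*$. For $\alpha\in M\cap\epsilon$ we have $\delta^*\in c^q_\alpha$. Hence
\begin{itemize}
\item[$(*)_1$] for $\alpha\in u^*$ and $v\in\Dom(f^q_\alpha)$: $v\in\Omega_{\delta^*}$ iff $f^q_\alpha(v)\in\Omega_{\delta^*}$.
\end{itemize}
By $(*)_1$, \ref{trace} and ${}^\mu M\subseteq M$, the objects $g^*$, $\Sigma^*$ and $\langle f^*_\alpha:\alpha\in u^*\rangle$ belong to $M$. By \ref{layer}(1), $a^*$ is closed in $g^q$. So $q$ has the following property of $r$, whose parameters lie in $M$:
\begin{itemize}
\item[$(*)_2$] $r\in\mathcal D$ is explicit; $g^*$ is an induced subgraph of $g^r$ and $a^*$ is closed in $g^r$; $\Sigma^*\subseteq\Sigma^r$ and $u^*\subseteq u^r$; and for $\alpha\in u^*$ we have $f^*_\alpha\subseteq f^r_\alpha$ and $\Rang(f^r_\alpha)\cap a^*=\Rang(f^*_\alpha)$.
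\end{itemize}
Choose $r\in M$ satisfying $(*)_2$. The sets $a^r,\Sigma^r,u^r$ have size $\le\theta$, so they are included in $M$. Thus $a^r\cap a^q=a^*$ and $u^r\cap u^q=u^*$. Define $w$ by
\[
g^w=g^q\cup g^r,\qquad\Sigma^w=\Sigma^q\cup\Sigma^r,\qquad f^w_\alpha=f^q_\alpha\cup f^r_\alpha\quad(\alpha\in u^q\cup u^r),
\]
where a missing function is taken to be empty.
\begin{itemize}
\item[$(*)_3$] $g^w$ is layered, and both $a^q$ and $a^r$ are closed in it.
\end{itemize}
[Why? There are no edges between $a^q\setminus a^*$ and $a^r\setminus a^*$, and $a^*$ is closed in both $g^q$ and $g^r$.]
\begin{itemize}
\item[$(*)_4$] If $\alpha\in\epsilon\setminus M$, then $\pi^w_\alpha=\pi^q_\alpha$. If $\alpha\in\epsilon\cap M$, then $\pi^w_\alpha$ agrees with $\pi^r_\alpha$ on $\Omega_{\delta^*}$ and with $\pi^q_\alpha$ elsewhere.
\end{itemize}
[Why? In the first case $c^r_\alpha=\emptyset$. In the second, $c^q_\alpha\cap\delta^*\subseteq c^r_\alpha\subseteq\delta^*$ and $\delta^*\in c^q_\alpha$.]

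We show by induction on $\alpha\le\epsilon$ that $w\rest\alpha$ is a condition above $q\rest\alpha$ and $r\rest\alpha$. Assuming this for $\alpha$, we must check clauses (d) and (g) of \ref{forcing} at $\alpha$. If $\alpha\notin u^*$, they follow at once from $(*)_3$ and $(*)_4$.

Let $\alpha\in u^*$. By $(*)_1$ and $(*)_2$, $f^w_\alpha$ is a one-to-one function, its range meets $a^q$ in $\Rang(f^q_\alpha)$, and its range meets $a^r$ in $\Rang(f^r_\alpha)$. Its values lie in the right columns by $(*)_4$. Its domain is forced by $w\rest\alpha$ to be closed, being the union of two closed sets.

It remains to consider pairs $x\in\Dom(f^r_\alpha)\setminus\Dom(f^q_\alpha)$ and $v\in\Dom(f^q_\alpha)\setminus\Dom(f^r_\alpha)$. Here $\col(x)<\delta^*\le\col(v)$. Since $\Dom(f^q_\alpha)$ is forced to be closed, $x$ and $v$ are forced not to be joined in $\dot G_\alpha$. Their images lie in $a^r\setminus a^*$ and $a^q\setminus a^*$, so they are not joined in $g^w$. Thus $f^w_\alpha$ is forced to be a strong embedding, and $w$ is a common extension of $q$ and $r$.
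\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $\bbP=\bbP_{\lambda^+}$. By \ref{closed} it adds no $\mu$-sequences of ordinals, so it preserves the cardinals $\le\theta$. By \ref{cc} it preserves the cardinals $\ge\lambda^+$, and every subset of $\lambda$ in the extension is added by some $\bbP_\epsilon$ with $\epsilon<\lambda^+$. So by \ref{proper} it preserves $\lambda$.

By \ref{cc} and GCH, each $\bbP_\epsilon$ with $\epsilon<\lambda^+$ has, up to equivalence, at most $\lambda^+$ names of graphs on $\Omega$. By the usual bookkeeping, each such name is considered at some stage $\alpha\ge\epsilon$. There we let $\dot G_\alpha$ name the given graph if it is free and layered, and the graph without edges otherwise. Being free and layered is absolute between the models involved.

Let $H\subseteq\bbP$ be generic and $G^*=\bigcup\{g^p:p\in H\}$. By \ref{closed}, every set of $\kappa$ nodes of $G^*$ is included in $a^p$ for some $p\in H$. By \ref{forcing}(e) all its common neighbours are in $a^p$ too. So $G^*$ is free.

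For each $\alpha<\lambda^+$, the union of the values of $\dot f^p_\alpha$, for $p\in H$ with $\alpha\in u^p$, is defined on all of $\Omega$ by \ref{closed}. It is a strong embedding of $G_\alpha$ into $G^*$. In particular $G^*$ has $\lambda$ nodes. By \ref{layer}(4), applied in the extension, every member of $\gH_{\lambda,\theta,\kappa}$ embeds strongly into some $G_\alpha$. So $G^*$ is ste-universal.
\end{proof}

\section{The characterization}

We now combine the claims.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $G^*\in\gH_{\lambda,\theta,\kappa}$ is we-universal, so it is not defeated. By \ref{easy}(1), $\theta=\mu^+>\kappa$ for some $\mu$. Let $\nu=\mu^\kappa$, so $\nu\le\theta^\kappa\le\lambda$.

1) Here $\lambda>\nu$ is regular, so $\lambda\in\{\nu^+,\nu^{++}\}$ by \ref{large}. By \ref{issparse}(1), $G^*$ is $\kappa$-sparse. As $\lambda>\theta^+$, this contradicts \ref{sparse}(a).

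2), 3) We distinguish two cases.

\smallskip\noindent\underline{Case 1}: $2^\kappa\le\mu$. If $\lambda$ is singular, tameness gives $\nu\le\mu^+<\lambda$, contradicting \ref{singular}. So $\lambda$ is regular, and $\lambda\le\nu^{++}$ by \ref{large}. If $\nu>\mu$, then by \ref{issparse} $G^*$ is $\partial$-sparse for some $\partial$ with $\partial^\kappa\le\mu$, contradicting \ref{sparse}(b). So $\nu=\mu$, and $\circledast$ holds.

\smallskip\noindent\underline{Case 2}: $\theta\le2^\kappa$, so $\nu=\theta^\kappa=2^\kappa$. By \ref{easy}(2), $G^*$ is not ste-universal; this completes (2). If $\lambda>(2^\kappa)^+$, we contradict part (1) or \ref{singular}, according as $\lambda$ is regular or singular. If $\kappa=\aleph_0$ and $\theta<2^{\aleph_0}$, we contradict \ref{easy}(3), since there is an almost disjoint family of size $2^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
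Part (1) is \ref{succ}, and part (3) was proved in \S4. For part (2), note that $(\mu^{++})^\kappa=\mu^{++}$ and $\nu=\mu$. So $\Sel(\mu^{++},\nu^+)$ holds by \ref{guess}(2), and \ref{large} applies.
\end{proof}

The following cases are not settled here.

\begin{question}\label{Q}
1) Can there be a we-universal member when $\lambda=\lambda^\kappa$, $\kappa^+<\theta\le2^\kappa$ and $\lambda\le(2^\kappa)^+$? For $\kappa=\aleph_0$, by \ref{easy}, only the case of a successor cardinal $\theta=2^{\aleph_0}$ remains.

\noindent 2) Can tameness be omitted from Theorem \ref{A}(2)?

\noindent 3) What happens when $\lambda<\lambda^\kappa$ and $\lambda$ is not a strong limit? In particular, is it consistent that $\gH_{\aleph_1,\aleph_1,\aleph_0}$ has a we-universal member?
\end{question}

\end{document}
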